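\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\cD}{\mathscr D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Increasing path-valued branching processes]{Increasing path-valued branching processes:\\ existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all families $\{\phi_q\}$ of branching mechanisms whose continuous-state branching processes can be realized as an increasing path-valued branching process. The condition is that $(\phi_p(\lambda)-\phi_q(\lambda))/\lambda$ be completely monotone for $p<q$. No regularity in $q$ and no moment condition is needed, and explosion is allowed. The branching identity can hold for all pairs of paths, as it does in Li [\textit{Ann. Probab.} \textbf{42} (2014) 41--79], exactly when the differences $\phi_p-\phi_q$ are Bernstein functions. In the other cases the jumps of the path grow with $q$. The processes are constructed by stochastic equations and induce nonlocal branching superprocesses. We also prove that the equations yield every branching flow, and we identify the flows that are Markovian in $q$.
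\end{abstract}

\maketitle

\section{Introduction}

A continuous-state branching process (CB-process) describes the size of a large population whose parts reproduce independently. The model goes back to Ji\v{r}ina (1958), and its version with immigration (CBI-process) to Kawazu and Watanabe (1971). Write $h(z)=z\wedge1$. If explosion is permitted, the general \textit{branching mechanism} is
\begin{equation}\label{phi}
\phi(\lambda)=b\lambda+\frac12\sigma^2\lambda^2+\int_{(0,\infty]}\bigl(e^{-\lambda z}-1+\lambda h(z)\bigr)m(dz),\qquad\lambda>0,
\end{equation}
where $b\in\mathbb R$, $\sigma\ge0$ and $\int h^2dm<\infty$. The law $\bP^\phi_x$ of the process started at $x\ge0$ satisfies $\bP^\phi_x[e^{-\lambda X_t}]=e^{-xv_t(\lambda)}$, where $\partial_tv_t=-\phi(v_t)$ and $v_0(\lambda)=\lambda$. It is carried by the space $\cD$ of c\`adl\`ag paths $w:[0,\infty)\to[0,\infty]$ that equal $\infty$ from the time $\zeta(w)=\inf\{t:w(t-)\vee w(t)=\infty\}$ on.

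Aldous and Pitman (1998) and Abraham and Delmas (2012) studied Markov processes of random trees along which the reproduction law varies. Li (2014) gave a counterpart for population sizes. Building on the flows of Bertoin and Le Gall (2006) and Dawson and Li (2012), he constructed an increasing path-valued branching process $\{X(q)\}$ in which $X(q)$ has mechanism $\phi_q$, and derived a nonlocal branching superprocess from it. His family $\{\phi_q\}$ must be \textit{admissible}: the mechanisms have finite means, $q\mapsto\phi_q(\lambda)$ is continuously differentiable, and $-\partial_q\phi_q$ is a Bernstein function with locally bounded slope at zero. He and Ma (2014) obtained these flows as scaling limits. Bi and He (2014) constructed the corresponding tree-valued processes, with local boundedness relaxed to local integrability. For two conservative mechanisms, Abraham and Delmas (2009) had shown how immigration turns one CB-process into the other. In all of these works $\phi_p-\phi_q$ is a Bernstein function.

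In this paper we determine the exact range of such constructions. Let $T$ be any nonempty subset of $\mathbb R$ and $\{\phi_q:q\in T\}$ any family of mechanisms \eqref{phi}. A probability kernel $P$ on $\cD$ is \textit{increasing} if $P(w,\{w':w'\ge w\})=1$ for all $w$. By an \textit{increasing path-valued branching process} we mean a Markov process $\{X(q):q\in T\}$ in $\cD$ with increasing transition kernels that satisfy
\begin{equation}\label{br}
P(w_1+w_2,\cdot)=P(w_1,\cdot)*P(w_2,\cdot)
\end{equation}
whenever $w_1$ and $w_2$ have no common discontinuity. This is what is needed to add independent populations, since independent CB-processes do not jump together. We call the process \textit{strict} if \eqref{br} holds for all pairs of paths.

Our main result, Theorem~\ref{main}, states that for $x>0$ there is such a process with marginal laws $\bP_x^{\phi_q}$ if and only if
\begin{equation}\label{cm}
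\lambda\mapsto\frac{\phi_p(\lambda)-\phi_q(\lambda)}{\lambda}\quad\text{is completely monotone for all }p<q\text{ in }T.
\end{equation}
If \eqref{cm} fails, there is no increasing coupling of any kind. Theorem~\ref{strict} states that the process can be taken strict if and only if every $\phi_p-\phi_q$, $p<q$, is a Bernstein function. In that case Theorem~5.1 of Li (2014), immigration included, holds with no further hypothesis.

A simple family that satisfies \eqref{cm} without having Bernstein differences is
\[
\phi_q(\lambda)=\phi(\lambda)-(1-e^{-q\lambda}),\qquad q>0.
\]
Here the extra jumps have size $q$, so one cannot pass from $p$ to $q$ by adding new jumps alone. In our construction the existing jumps grow as well, each according to an increasing Markov process indexed by $q$. The transition kernels are explicit; see \eqref{lap}. The associated superprocess is identified in Theorem~\ref{super}. Finally, Theorem~\ref{class} classifies all branching flows with the given mechanisms. Those that are Markovian in $q$ correspond bijectively to the possible rules of growth, and at most one of them is strict.

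Some ingredients are borrowed. The comparison of infinitely divisible laws and L\'evy-type processes through their jump measures is well established; see Samorodnitsky and Taqqu (1993), Wang (2009) and Criens (2016), who couples the jumps by quantiles. Such a coupling is in general not Markovian in $q$. To repair this we adapt to infinite measures the compactness method of Kellerer (1972), in the form given by Boubel and Juillet (2022) for the stochastic order. The splitting of the noises along a solution is taken from Dawson and Li (2012) and Li (2014).

Section~\ref{s2} analyzes condition \eqref{cm} and constructs the rules of growth. Section~\ref{s3} treats a stochastic equation with an increasing input. The transition kernels are introduced in Section~\ref{s4}, and the existence theorems are proved in Section~\ref{s5}. Section~\ref{s6} deals with the superprocess and Section~\ref{s7} with the classification.

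The words ``positive'' and ``increasing'' are used in the weak sense. For a measure $H$ we write $H[f]$ or $\la H,f\ra$ for $\int f\,dH$. We let $\int_r^t=\int_{(r,t]}$ and $e^{-\infty}=0$. A \textit{Bernstein function} is a function $\beta\lambda+\int_{(0,\infty]}(1-e^{-\lambda z})n(dz)$ of $\lambda>0$, with $\beta\ge0$ and $n[h]<\infty$.

\section{Ordered families of branching mechanisms}\label{s2}

Let $\phi_q$ have parameters $(b_q,\sigma_q,m_q)$, and put $\bar m_q(z)=m_q(z,\infty]$. We call the family \textit{ordered} if it satisfies \eqref{cm}.

\begin{prop}\label{par}
The family is ordered if and only if $\sigma_q=\sigma$ is independent of $q$ and, for $p<q$,
\begin{equation}\label{tails}
\bar m_p\le\bar m_q,\qquad\beta_{p,q}:=b_p-b_q-\int_0^1[\bar m_q(z)-\bar m_p(z)]\,dz\ge0.
\end{equation}
The differences $\phi_p-\phi_q$ are Bernstein functions if and only if, in addition, $m_p\le m_q$.
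\end{prop}

\begin{proof}
Let $d=\bar m_q-\bar m_p$. By Fubini's theorem,
\[
\frac{\phi_p(\lambda)-\phi_q(\lambda)}\lambda=b_p-b_q+\frac12(\sigma_p^2-\sigma_q^2)\lambda+\int_0^\infty(e^{-\lambda z}-1_{\{z\le1\}})d(z)\,dz.
\]
Under the stated conditions this is the Laplace transform of $\beta_{p,q}\delta_0+d(z)\,dz$. Conversely, suppose it is the Laplace transform of a measure $\gamma$ on $[0,\infty)$. Differentiation gives
\[
\frac12(\sigma_q^2-\sigma_p^2)+\int_0^\infty ze^{-\lambda z}d(z)\,dz=\int ze^{-\lambda z}\gamma(dz).
\]
Both integrals vanish as $\lambda\to\infty$, so $\sigma_p=\sigma_q$. It follows that $\gamma(dz)=d(z)\,dz$ on $(0,\infty)$, and then that $\gamma\{0\}=\beta_{p,q}$. This proves \eqref{tails}. A Bernstein function divided by $\lambda$ is the Laplace transform of $\beta\delta_0+n(z,\infty]\,dz$, which gives the last assertion.
\end{proof}

\begin{prop}\label{nec}
Suppose there are $x>0$ and strictly positive times $t_n\to0$ such that the law of $X_{t_n}$ under $\bP_x^{\phi_p}$ is stochastically dominated by its law under $\bP_x^{\phi_q}$. Then $G(\lambda)=[\phi_p(\lambda)-\phi_q(\lambda)]/\lambda$ is completely monotone.
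\end{prop}

\begin{proof}
For $t=t_n$ the function
\[
\frac{\bP_x^{\phi_p}[e^{-\lambda X_t}]-\bP_x^{\phi_q}[e^{-\lambda X_t}]}{\lambda xt}=\frac1{xt}\int_0^\infty e^{-\lambda y}\bigl[\bP_x^{\phi_q}\{X_t>y\}-\bP_x^{\phi_p}\{X_t>y\}\bigr]dy
\]
is completely monotone. Hence its limit $e^{-\lambda x}G(\lambda)$ is the Laplace transform of a measure $\gamma$. Since $G(\lambda)=O(\lambda)$ at infinity, we have $\gamma[0,y]\le e^{-\lambda(x-y)}G(\lambda)\to0$ for $y<x$. Thus $\gamma$ is carried by $[x,\infty)$, and $G$ is the Laplace transform of a translate of $\gamma$.
\end{proof}

For the rest of this section the family is ordered. Give $E=[0,\infty]^T$ the product $\sigma$-algebra and denote its points by $z=(z_q)$. A \textit{jump coupling} is a $\sigma$-finite measure $H$ on $E$ such that $H\{z_q\in\cdot\}=m_q$ on $(0,\infty]$ for each $q$, and $H\{z_p>z_q\}=0$ for $p<q$. Then $H\{z_p\le y<z_q\}=\bar m_q(y)-\bar m_p(y)$ for $y>0$, so that
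\begin{equation}\label{diff}
\begin{split}
b_p-b_q&=\beta_{p,q}+H[h(z_q)-h(z_p)],\\
\phi_p(\lambda)-\phi_q(\lambda)&=\beta_{p,q}\lambda+H[e^{-\lambda z_p}-e^{-\lambda z_q}].
\end{split}
\end{equation}
In particular,
\begin{equation}\label{fin}
H[h(z_q-z_p);z_p<\infty]\le b_p-b_q+\bar m_q(1)<\infty.
\end{equation}

For finite $F\subset T$ let $H_F$ be the image of $H$ under $z\mapsto z_F=(z_q)_{q\in F}$, with the origin removed. We identify jump couplings that have the same measures $H_F$. Every consistent family $\{H_F\}$, carried by increasing vectors and having marginals $m_q$, comes from a jump coupling. Indeed, take an increasing cofinal sequence $(q_k)$ in $T$ and let $B_k=\{z_{q_k}>1/k\}$ and $B_0=\emptyset$. The finite measures $H_F(\cdot\cap B_k)$, $F\ni q_k$, have a Kolmogorov extension $H^k$, and we may take $H=\sum_kH^k(\cdot\setminus B_{k-1})$.

A \textit{growth rule} is a family of probability kernels $K_{p,q}$ on $(0,\infty]$, $p<q$, such that
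\begin{equation}\label{K1}
K_{p,q}(y,[y,\infty])=1\ \text{ for all }y,\qquad m_pK_{p,q}\le m_q,
\end{equation}
and, for $p<r<q$,
\begin{equation}\label{K2}
K_{p,r}K_{r,q}(y,\cdot)=K_{p,q}(y,\cdot)\quad\text{for $m_p$-a.e. }y.
\end{equation}
Put $n_{p,q}=m_q-m_pK_{p,q}$. For $F=\{q_1<\dots<q_n\}$ define
\begin{equation}\label{HF}
H_F(dz)=\sum_{i=1}^n\ \prod_{j<i}\delta_0(dz_j)\ n_{q_{i-1},q_i}(dz_i)\prod_{j>i}K_{q_{j-1},q_j}(z_{j-1},dz_j),
\end{equation}
where $n_{q_0,q_1}$ means $m_{q_1}$. These measures are consistent, by \eqref{K2} and its consequence $n_{p,r}K_{r,q}+n_{r,q}=n_{p,q}$. We call the resulting jump coupling \textit{Markovian}. By induction on $n$, a jump coupling is Markovian exactly when it has the following property: if $p=\max F<q$, then on $\{z_p>0\}$ the variables $z_F$ and $z_q$ are conditionally independent given $z_p$. The conditional law of $z_q$ is then $K_{p,q}(z_p,\cdot)$.

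By Proposition~\ref{par}, the \textit{trivial rule} $K_{p,q}(y,\cdot)=\delta_y$ is a growth rule exactly when the differences are Bernstein functions.

\begin{theorem}\label{rule}
Every ordered family has a growth rule.
\end{theorem}

\begin{proof}
Let $g_q(s)=\inf\{y>0:\bar m_q(y)\le s\}$. The function $g_q$ is decreasing, it maps Lebesgue measure on $(0,m_q(0,\infty])$ to $m_q$, and $g_p\le g_q$ for $p<q$. With $U$ uniform on $(0,1)$, let $Q_{p,q}(y,\cdot)$ be the law of
\[
y\vee g_q\bigl(s(y,U)\bigr),\qquad s(y,U)=\bar m_p(y)+Um_p\{y\}.
\]
Since $s(y,U)$ decreases in $y$, this kernel preserves increasing functions. When $y$ is distributed according to $m_p$, the variable $s(y,U)$ is distributed according to Lebesgue measure on $(0,m_p(0,\infty])$, and $y=g_p(s(y,U))$ a.e. Hence $Q_{p,q}$ satisfies \eqref{K1}.

For a finite set $F\supset\{p,q\}$, let $K^F_{p,q}$ be the product of the kernels $Q$ over the consecutive points of $F\cap[p,q]$. These kernels preserve increasing functions, satisfy \eqref{K1}, and satisfy \eqref{K2} within $F$. Choose an ultrafilter on the finite subsets of $T$ that contains $\{F:F\supset F_0\}$ for every finite $F_0$. For each $y$ let $K_{p,q}(y,\cdot)$ be the weak limit of $K^F_{p,q}(y,\cdot)$ on the compact set $[y,\infty]$ along the ultrafilter. If $f\in C[0,\infty]$ is increasing, then so is $K_{p,q}f$. Such functions span a dense subspace of $C[0,\infty]$, so $K_{p,q}$ is a Borel kernel.

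Fix $\varepsilon>0$ and write $\|f\|_p=\int_{[\varepsilon,\infty]}|f|\,dm_p$. Given $\delta>0$, choose $\varepsilon=y_0<\dots<y_l=\infty$ with $m_p(y_{i-1},y_i)\le\delta$. For increasing functions $G,G'$ with values in $[0,1]$ we have
\[
\|G-G'\|_p\le m_p[\varepsilon,\infty]\max_i|G(y_i)-G'(y_i)|+\delta.
\]
Therefore $\|K^F_{p,q}f-K_{p,q}f\|_p\to0$, first for continuous increasing $f$ and then for all $f\in C[0,\infty]$. Since $\varepsilon$ is arbitrary, \eqref{K1} passes to the limit. By \eqref{K1}, both $K^F_{p,q}$ and $K_{p,q}$ are contractions from $\|\cdot\|_q$ to $\|\cdot\|_p$, so the convergence extends to all $f$ with $\|f\|_q<\infty$. Consequently,
\[
\|K^F_{p,q}f-K_{p,r}K_{r,q}f\|_p\le\|K^F_{r,q}f-K_{r,q}f\|_r+\|(K^F_{p,r}-K_{p,r})K_{r,q}f\|_p\to0.
\]
Using countably many $f$ and $\varepsilon$, we obtain \eqref{K2}.
\end{proof}

The plain quantile coupling $z_q=g_q(s)$ would not suffice. For $m_1=\delta_1+\delta_2$, $m_2=2\delta_2$ and $m_3=\delta_2+\delta_3$ it equals $\delta_{(1,2,2)}+\delta_{(2,2,3)}$, which is not Markovian.

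\section{Stochastic equations with an increasing input}\label{s3}

Fix an ordered family, possibly with only one member, and a jump coupling $H$. We work on a filtered space $(\Omega,\cF,\cF_t,\bP)$ under the usual hypotheses. It carries a white noise $W(ds,dy)$ with intensity $ds\,dy$ and an independent Poisson random measure $N(ds,dz,dy)$ with intensity $ds\,H(dz)\,dy$, where $s,y>0$. Both are noises relative to $(\cF_t)$, and $\tilde N$ denotes the compensated measure.

An \textit{input} is an increasing path $A\in\cD$ that before $\zeta(A)$ is the sum of an absolutely continuous function and a pure jump function. We count $A_0$ as a jump at time zero. Fix $q$, write $\phi=\phi_q$, and for $0\le x<\infty$ consider
\begin{equation}\label{sde}
\begin{split}
X_t={}&x+A_t-b_q\int_0^tX_s\,ds+\sigma\int_0^t\!\int_0^{X_{s-}}W(ds,dy)\\
&+\int_0^t\!\int_E\int_0^{X_{s-}}h(z_q)\tilde N(ds,dz,dy)+\int_0^t\!\int_E\int_0^{X_{s-}}[z_q-h(z_q)]N(ds,dz,dy).
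\end{split}
\end{equation}
Replacing $z_q$ by $z_q\wedge k$ for an integer $k\ge1$ gives the \textit{$k$th equation}
\begin{equation}\label{sdek}
X_t=x+A_t-c\int_0^tX_s\,ds+\sigma\int_0^t\!\int_0^{X_{s-}}W(ds,dy)+\int_0^t\!\int_E\int_0^{X_{s-}}(z_q\wedge k)\tilde N(ds,dz,dy),
\end{equation}
where $c=b_q-H[z_q\wedge k-h(z_q)]$. Its solutions are understood to be finite, positive, adapted and c\`adl\`ag. The corresponding mechanism $\phi^k(\lambda)=\phi(\lambda)+H[e^{-\lambda(z_q\wedge k)}-e^{-\lambda z_q}]$ decreases to $\phi$ locally uniformly on $(0,\infty)$. The next estimate is a one-sided form of Proposition~3.1 of Li (2014).

\begin{prop}\label{yw}
Let $X$ and $X'$ solve \eqref{sdek} with data $(x,A)$ and $(x',A')$, where the inputs are finite and adapted. Let $B$ be the positive part of the measure $(x-x')\delta_0+dA-dA'$. For every stopping time $\tau$,
\[
\bP[(X_t-X'_t)^+;t<\tau]\le e^{|c|t}\,\bP\bigl[B([0,t]\cap[0,\tau))\bigr].
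\]
\end{prop}

\begin{proof}
By localization we may assume that $X+X'$ is bounded on $[0,\tau)$. Take the Yamada--Watanabe functions $f_n\in C^2(\mathbb R)$, which vanish on $(-\infty,0]$ and satisfy $f_n(y)\uparrow y^+$, $0\le f_n'\le1$ and $0\le yf_n''(y)\le2/n$. Let $\alpha$ be $X-X'$ stopped at $\tau$, with the jump of the inputs at $\tau$ removed, and apply It\^o's formula to $f_n(\alpha)$.

The inputs contribute at most $B([0,t]\cap[0,\tau))$, because $f_n(y+d)-f_n(y)\le d^+$. When $\alpha_{s-}\le0$, the noises contribute nothing. When $\alpha_{s-}=y>0$, jumps of size $d=z_q\wedge k$ occur at rate $yH(dz)$, and
\[
y[f_n(y+d)-f_n(y)-df_n'(y)]\le d^2/n.
\]
Hence
\[
\bP[f_n(\alpha_t)]\le\bP\bigl[B([0,t]\cap[0,\tau))\bigr]+|c|\int_0^t\bP[\alpha_s^+;s<\tau]\,ds+\frac tn\bigl(\sigma^2+H[(z_q\wedge k)^2]\bigr).
\]
Now let $n\to\infty$ and use Gronwall's inequality.
\end{proof}

Thus \eqref{sdek} has pathwise uniqueness, adding an input increases the solution, and solutions agree as long as their data agree.

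If $A_t=\int_0^t\rho(s)\,ds$ with $\rho$ positive, bounded and predictable, then \eqref{sdek} has a solution for every initial value by Theorem~3.3 of Li (2014). Let $A$ be any bounded $\cF_0$-measurable input. Truncate its density at $n$ and keep only its jumps larger than $1/n$. For this input a solution is obtained by restarting at the finitely many jump times. By Proposition~\ref{yw} and Doob's inequality these solutions converge in $L^1$, uniformly on bounded intervals, to a solution with input $A$. The construction can be made in the filtration generated by $\sigma(A)$, by $W$ and by the projections $(s,z_q,y)$ of the atoms of $N$ with $z_q>0$. So the solution is adapted to that filtration.

A \textit{test measure} is a finite measure $\eta$ on some interval $[0,t]$ with $\eta\{t\}>0$. The functionals $e^{-\la\eta,w\ra}$ determine probability laws on $\cD$. The equation
\begin{equation}\label{u}
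u(s)+\int_s^t\phi(u(r))\,dr=\eta[s,t],\qquad0\le s\le t,
\end{equation}
has a unique solution $u=u_q(\cdot,\eta)$ that is bounded away from $0$ and $\infty$. Indeed, $\phi$ is locally Lipschitz on $(0,\infty)$, with $\phi(\lambda)\ge-C(1+\lambda)$ for all $\lambda$ and $\phi(\lambda)\le C\lambda$ for $\lambda\le1$. The same bounds hold for $\phi^k$, uniformly in $k$. By Gronwall's inequality the corresponding solutions $u^k$ converge uniformly to $u$.

\begin{prop}\label{ito}
If $X$ solves \eqref{sdek} with a finite $\cF_0$-measurable input, then for $r\le t$,
\begin{equation}\label{mart}
\bP[e^{-\la\eta,X\ra}|\cF_r]=\exp\Bigl\{-\int_{[0,r]}X_s\,\eta(ds)-u^k(r+)X_r-\int_r^tu^k(s)\,dA_s\Bigr\},
\end{equation}
where $u^k(t+)=0$.
\end{prop}

\begin{proof}
Denote the right-hand side by $e^{-Z_r}$. Integration by parts and \eqref{u} give
\[
dZ_r=u^k(r)(dX_r-dA_r)+\phi^k(u^k(r))X_r\,dr.
\]
By It\^o's formula $e^{-Z}$ is a local martingale. It is bounded, and $Z_t=\la\eta,X\ra$.
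\end{proof}

Now let $A$ be an arbitrary $\cF_0$-measurable input, and let $X^k$ solve the $k$th equation with input $A\wedge k$. For $l>k$, the process $X^l$ solves the $k$th equation with input
\[
A_t\wedge l+\int_0^t\!\int_E\int_0^{X^l_{s-}}(z_q\wedge l-z_q\wedge k)N(ds,dz,dy).
\]
Therefore $X^l\ge X^k$, with equality before $X^l\vee A$ reaches $k$. We call $X=\lim_kX^k$ \textit{the solution} of \eqref{sde}. It equals $X^k$ on every initial interval on which $\sup(X\vee A)<k$. The same argument shows that any finite solution of \eqref{sde} in the usual sense coincides with $X$.

\begin{theorem}\label{sol}
Almost surely $X\in\cD$ and $\zeta(X)\le\zeta(A)$. Thus on $\{X_t<\infty\}$ we have $X=X^k$ on $[0,t]$ for all large $k$, and \eqref{sde} holds before explosion. Moreover,
\begin{equation}\label{lapA}
\bP[e^{-\la\eta,X\ra}|\cF_0]=\exp\Bigl\{-xu(0)-\int_{[0,t]}u(s)\,dA_s\Bigr\},
\end{equation}
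where the right-hand side is zero if $A_t=\infty$.
\end{theorem}

\begin{proof}
Letting $k\to\infty$ in \eqref{mart} gives \eqref{lapA}. Now take $\eta=\delta_t$ with $t$ rational. The martingales
\[
M^k_r=\bP[e^{-X^k_t}|\cF_r]=\exp\Bigl\{-u^k(r)X^k_r-\int_r^tu^k(s)\,d(A_s\wedge k)\Bigr\},\qquad r\le t,
\]
decrease in $k$. By Doob's inequality they converge uniformly to a positive c\`adl\`ag martingale $M$. Such a martingale stays at zero once it or its left limit vanishes.

On $\{A_t<\infty\}$ we have $M_r=\exp\{-u(r)X_r-\int_r^tu\,dA\}$. So $X$ is c\`adl\`ag on $[0,t]$ and is absorbed at $\infty$ as required.

On $\{A_t=\infty\}$ we have $M_0=0$, hence $M\equiv0$. Let $\theta_k=\inf\{s:A_s\ge k\}$. The integral in $M^k_r$ vanishes for $r\ge\theta_k$, so $\inf_{\theta_k\le r\le t}X_r\to\infty$. Hence $X=\infty$ on $[\zeta(A),t]$, and $X_{\zeta(A)-}=\infty$ if $A_{\zeta(A)-}=\infty$. If $A_{\zeta(A)-}<\infty$, the left limit of $X$ exists by the first case, applied to $A$ stopped just before $\zeta(A)$.
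\end{proof}

For deterministic $A$ let $\bR_q(x,A)$ be the law of $X$. By \eqref{lapA} it is measurable in $(x,A)$, it equals $\bP_x^{\phi_q}$ if $A=0$, and
\begin{equation}\label{add}
\bR_q(x+x',A+A')=\bR_q(x,A)*\bR_q(x',A').
\end{equation}
We also need the generator when $A=0$. Let $g\in C^2[0,\infty)$ be constant near infinity, and set
\[
Lg(y)=y\Bigl\{-b_qg'(y)+\frac12\sigma^2g''(y)+\int[g(y+z)-g(y)-h(z)g'(y)]m_q(dz)\Bigr\}.
\]
This function is continuous, vanishes near infinity, and is unchanged by truncating the jumps at a large $k$. Applying It\^o's formula to $X^k$ and letting $k\to\infty$, we see that $g(X_t)-\int_0^tLg(X_s)\,ds$ is a martingale. In particular, as $t\downarrow0$,
\begin{equation}\label{vague}
t^{-1}\bP^{\phi_q}_x\{X_t-x\in\cdot\}\to x\,m_q\quad\text{vaguely on }[-x,\infty]\setminus\{0\}.
\end{equation}

\section{Branching kernels on the path space}\label{s4}

Fix an ordered family, a growth rule $K$ and an increasing function $\mu:T\to[0,\infty)$. For $p<q$ write $\mu(p,q]=\mu(q)-\mu(p)$ and
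\[
\chi_{p,q}(\lambda)=\beta_{p,q}\lambda+\int(1-e^{-\lambda z})n_{p,q}(dz),\qquad\kappa_{p,q}(y,\lambda)=\int e^{-\lambda(z-y)}K_{p,q}(y,dz).
\]
By \eqref{fin}, $\chi_{p,q}$ is a Bernstein function. Let $S$ be a subordinator with this Laplace exponent; it may jump to $\infty$.

Given $w\in\cD$, attach to each $s\in(0,\zeta(w))$ with $\Delta w(s)>0$ a variable $Z_s$ with law $K_{p,q}(\Delta w(s),\cdot)$. These variables are independent of each other and of $S$. Let $I(w)$ be the right continuous version of the process that equals
\begin{equation}\label{I}
S\Bigl(\int_0^tw(s)\,ds\Bigr)+\sum_{s\le t}[Z_s-\Delta w(s)]
\end{equation}
for $t<\zeta(w)$ and $\infty$ afterwards. It is a random input. Its first term accounts for new births, and its second for the growth of the jumps of $w$. We define $\bP_{p,q}(w,\cdot)$ as the law of $w+D$, where $D$ has conditional law $\bR_q(\mu(p,q],I(w))$ given $I(w)$.

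Let $\eta$ be a test measure on $[0,t]$, and let $w(t)<\infty$. Suppose that for some $t'>t$,
\begin{equation}\label{good}
\sum_{s\le t'}\int h(z-\Delta w(s))K_{p,q}(\Delta w(s),dz)<\infty.
\end{equation}
Then \eqref{I} is a.s.\ right continuous on $[0,t]$, and \eqref{lapA} gives, with $u_q=u_q(\cdot,\eta)$,
\begin{equation}\label{lap}
\begin{split}
\int e^{-\la\eta,w'\ra}\bP_{p,q}(w,dw')={}&\exp\Bigl\{-\mu(p,q]u_q(0)-\la\eta,w\ra-\int_0^t\chi_{p,q}(u_q(s))w(s)\,ds\Bigr\}\\
&\times\prod_{0<s\le t,\ \Delta w(s)>0}\kappa_{p,q}(\Delta w(s),u_q(s)).
\end{split}
\end{equation}
If $w(t)=\infty$, the left-hand side is zero, and we read the right-hand side in the same way.

\begin{theorem}\label{ker}
The kernels $\bP_{p,q}$ are increasing. If $\mu$ is constant, they satisfy \eqref{br} for all paths without common discontinuities, and for all pairs of paths when $K$ is trivial. For trivial $K$ and any $\mu$, they form a transition semigroup on $\cD$.
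\end{theorem}

\begin{proof}
The first assertion is clear. If $w_1$ and $w_2$ have no common discontinuity, the positive jumps of $w_1+w_2$ before explosion are those of $w_1$ together with those of $w_2$. Then $I(w_1+w_2)$ has the law of the sum of independent copies of $I(w_1)$ and $I(w_2)$. For trivial $K$ this holds for all pairs, since the sum in \eqref{I} vanishes. Now \eqref{br} follows from \eqref{add}.

For trivial $K$ we have $\chi_{p,q}=\phi_p-\phi_q$. For every $w$, the right-hand side of \eqref{lap} becomes
\begin{equation}\label{li}
\exp\{-\mu(p,q]u_q(0,\eta)-\la U_{p,q}\eta,w\ra\},
\end{equation}
where $U_{p,q}\eta(ds)=\eta(ds)+(\phi_p-\phi_q)(u_q(s,\eta))\,ds$ is again a test measure on $[0,t]$. Uniqueness in \eqref{u} gives $u_r(\cdot,U_{r,q}\eta)=u_q(\cdot,\eta)$, and hence $U_{p,r}U_{r,q}=U_{p,q}$. As in Li (2014), the Chapman--Kolmogorov equation follows.
\end{proof}

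The next theorem is a converse. The kernel in it is not assumed to come from a flow, or to have any particular form.

\begin{theorem}\label{bern}
Let $\phi_p$ and $\phi_q$ be any two branching mechanisms, and let $x>0$. Suppose that an increasing kernel $P$ satisfies \eqref{br} for all pairs of paths and that $\bP_x^{\phi_p}P=\bP_x^{\phi_q}$. Then $\phi_p-\phi_q$ is a Bernstein function.
\end{theorem}

\begin{proof}
Let $(X,X')$ have law $\bP_x^{\phi_p}(dw)P(w,dw')$, and write $D_t=X'_t-X_t$ on $\{X_t<\infty\}$. For $w(t)<\infty$ put
\[
\Gamma_t(w)=-\log\int e^{-[w'(t)-w(t)]}P(w,dw')\in[0,\infty].
\]
This functional is additive, hence increasing on finite paths. Let $\theta_tw(s)=w(s-t)1_{\{s\ge t\}}$ and $c_t(y)=-\log\bP_y^{\phi_p}[e^{-\Gamma_t(\theta_tX)}]$. Both $c_t(y)$ and $\Gamma_t(y1_{[0,t)})$ are positive and additive in $y$, so they are linear for $y>0$. By the Markov property, on $\{X_t<\infty\}$,
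\[
-\log\bP[e^{-D_t}|X_s,s\le t]=\Gamma_t(X1_{[0,t)})+c_t(X_t).
\]
Put $\delta_t=\Gamma_t(1_{[0,t)})+c_t(1)$. The last expression is at least $x\delta_t/2$ if $X\ge x/2$ on $[0,t]$, and at most $R\delta_t$ if $X\le R$ on $[0,t]$. Both paths are right continuous and start at $x$, so the lower bound shows that $\delta_t\to0$ as $t\downarrow0$.

Let $g\ge0$ be a $C^2$ function with compact support in $(0,\infty)$. Take $R>x+\max\operatorname{supp}g$ and $\tau=\inf\{t:X_t\ge R\}$. By the martingale property at the end of Section~\ref{s3}, both $\bP[g(X_t-x)]$ and $\bP[g(X_{t\wedge\tau}-x)]$ equal $tx\,m_p[g]+o(t)$. Their difference is $\bP[g(X_t-x);\tau\le t]$. The upper bound therefore gives
\begin{equation}\label{small}
\bP[g(X_t-x)(1-e^{-D_t})]\le(1-e^{-R\delta_t})\bP[g(X_t-x)]+o(t)=o(t).
\end{equation}
There is a function $\tilde g$ of the same kind with $g(y+d)\ge g(y)-\tilde g(y)(1-e^{-d})$ for all $y$ and all $d\in[0,\infty]$. Applying \eqref{small} to $\tilde g$, we get $\bP[g(X'_t-x)]\ge\bP[g(X_t-x)]-o(t)$. So $m_p\le m_q$ on $(0,\infty)$ by \eqref{vague}.

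The pair of mechanisms is ordered by Proposition~\ref{nec}. Thus \eqref{tails} holds, and it implies $m_p\{\infty\}\le m_q\{\infty\}$. Proposition~\ref{par} completes the proof.
\end{proof}

\section{Construction of the flows}\label{s5}

Fix an ordered family, a jump coupling $H$, an increasing function $\mu:T\to[0,\infty)$ and an $\cF_0$-measurable input $A$. Let $X(q)$ be the solution of \eqref{sde} with $x=\mu(q)$, and let $X^k(q)$ be its approximations. The same noises are used for all $q$. We call $\{X(q):q\in T\}$ the \textit{solution flow}.

\begin{prop}\label{order}
For $p<q$, almost surely $X^k(p)\le X^k(q)$ and $X(p)\le X(q)$.
\end{prop}

\begin{proof}
By \eqref{diff}, $X^k(q)$ solves the $k$th equation for the index $p$, with $x=\mu(q)$ and input
\[
A_t\wedge k+\beta_{p,q}\int_0^tX^k_s(q)\,ds+\int_0^t\!\int_E\int_0^{X^k_{s-}(q)}(z_q\wedge k-z_p\wedge k)N(ds,dz,dy).
\]
This input is finite by \eqref{fin}, so Proposition~\ref{yw} applies.
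\end{proof}

Let $\Lambda$ be the set of jump times of $A$. Define $\bP^\Lambda_{p,q}$ like $\bP_{p,q}$, but omit the times in $\Lambda$ from the sum in \eqref{I}. Then \eqref{good} and \eqref{lap} apply with the same omission.

\begin{theorem}\label{markov}
Let $H$ be Markovian with growth rule $K$, and let $p<q$. Given $\cF_0$ and $\{X(r):r\le p\}$, the path $X(q)$ has law $\bP^\Lambda_{p,q}(X(p),\cdot)$. In particular, if $A$ has no jumps or if $K$ is trivial, the solution flow is a Markov process with transition kernels $\bP_{p,q}$.
\end{theorem}

\begin{proof}
Fix a finite set $F\subset T$ with $\max F=p$ and a test measure $\eta$ on $[0,t]$. Only the coordinates of $z$ in $F\cup\{q\}$ will matter.

\textit{Step} 1. Fix $k$ and let $\ell_s=X^k_{s-}(p)$. Enlarge the space to carry an independent copy $(W',N')$ of the noises. Put
\[
W^1(ds,dy)=1_{\{y\le\ell_s\}}W(ds,dy)+1_{\{y>\ell_s\}}W'(ds,dy),\qquad W^2(ds,dy)=W(ds,\ell_s+dy),
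\]
and define $N^1$ and $N^2$ likewise. Since $\ell$ is predictable, $W^1$ and $W^2$ are orthogonal white noises. The measures $N^1$ and $N^2$ have compensator $ds\,H(dz)\,dy$ and no common jump times. By the martingale characterization of Brownian motions and Poisson point processes [Ikeda and Watanabe (1989), Section~II.6], the four noises are independent of each other and of $\cF_0$.

By Proposition~\ref{order}, the processes $X^k(r)$, $r\in F$, solve their equations with $(W^1,N^1)$ in place of $(W,N)$. Subtract the equations for $q$ and $p$ and use \eqref{diff}. We find that $D^k=X^k(q)-X^k(p)$ solves the $k$th equation for $q$, driven by $(W^2,N^2)$, with $x=\mu(p,q]$ and input
\[
I^k_t=\beta_{p,q}\int_0^t\ell_s\,ds+\int_0^t\!\int_E\int_0^{\ell_s}(z_q\wedge k-z_p\wedge k)N^1(ds,dz,dy).
\]
This input is measurable with respect to $\cG_1=\sigma(\cF_0,W^1,N^1)$. Up to any time, $(W,N)$ can be recovered from $\cF_0$ and the four noises up to that time. So $D^k$ is adapted to the filtration that these generate. By independence, it remains a solution when $\cG_1$ is added to this filtration at time zero. Proposition~\ref{ito} now gives
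\begin{equation}\label{cond}
\bP[e^{-\la\eta,D^k\ra}|\cG_1]=\exp\Bigl\{-\mu(p,q]u^k_q(0)-\int_0^tu^k_q(s)\,dI^k_s\Bigr\}.
\end{equation}

\textit{Step} 2. Let $\cG_0\subset\cG_1$ be generated by $\cF_0$, by $W^1$ and by the projections $(s,z_F,y)$ of the atoms of $N^1$ with $z_p>0$. The paths $X^k(r)$, $r\in F$, are $\cG_0$-measurable. We condition on $\cG_0$ and use \eqref{HF} with the marking theorem. The atoms with $z_p=0<z_q$ form a Poisson measure with intensity $ds\,n_{p,q}(dz_q)\,dy$. Independently, the values of $z_q$ at the atoms with $z_p>0$ are independent, with laws $K_{p,q}(z_p,\cdot)$.

Almost surely no atom occurs at a time in $\Lambda$. Hence the atoms with $z_p>0$ and $y\le\ell_s$ correspond exactly to the jumps of $X^k(p)$ outside $\Lambda$, and those jumps have sizes $z_p\wedge k$. Atoms with $z_p\ge k$ add nothing to $I^k$. From \eqref{cond} we obtain
\begin{equation}\label{condk}
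\bP[e^{-\la\eta,X^k(q)\ra}|\cG_0]=\Phi^k(X^k(p)).
\end{equation}
Here $\Phi$ denotes the right-hand side of \eqref{lap} with the times in $\Lambda$ omitted. The functional $\Phi^k$ is obtained from it by replacing $u_q$ with $u_q^k$, and $z$ with $z\wedge k$ in $\chi_{p,q}$ and $\kappa_{p,q}$.

\textit{Step} 3. Sum $\int h(z'-z_p)K_{p,q}(z_p,dz')$ over the atoms of $N$ with $s,y\le j$ and $0<z_p<\infty$. By \eqref{fin} this sum has finite mean for each $j$. So $w=X(p)$ a.s.\ satisfies \eqref{good}, with $\Lambda$ omitted, for all $t'<\zeta(w)$. Thus $\Phi(X(p))$ is the Laplace functional of $\bP^\Lambda_{p,q}(X(p),\cdot)$.

On $\{X_t(p)<\infty\}$ we have $X^k(p)=X(p)$ on $[0,t]$ for large $k$. Then $\Phi^k(X^k(p))\to\Phi(X(p))$ by dominated convergence, where \eqref{good} controls the product. On $\{X_t(p)=\infty\}$ we have $\Phi^k(X^k(p))\le e^{-\eta\{t\}X^k_t(p)}\to0$. Multiply \eqref{condk} by a bounded $\cF_0$-measurable variable and by a continuous function of finitely many values $X^k_s(r)\in[0,\infty]$, $r\in F$. Taking expectations and letting $k\to\infty$ proves the theorem.
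\end{proof}

\begin{theorem}\label{main}
For an arbitrary family $\{\phi_q:q\in T\}$ of branching mechanisms, the following are equivalent:
\begin{enumerate}
\item[(a)] for each pair $p<q$, the hypothesis of Proposition~\ref{nec} holds;
\item[(b)] for each pair $p<q$, the function $[\phi_p(\lambda)-\phi_q(\lambda)]/\lambda$ is completely monotone;
\item[(c)] for some $x>0$, there is an increasing path-valued branching process with marginal laws $\bP_x^{\phi_q}$.
\end{enumerate}
In that case the process in {\rm(c)} exists for every $x\ge0$, with kernels that do not depend on $x$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition~\ref{nec}. Under (b), take a growth rule from Theorem~\ref{rule} and apply Theorems~\ref{ker} and~\ref{markov} with $\mu\equiv x$ and $A=0$.
\end{proof}

\begin{theorem}\label{strict}
Let $x>0$. There is a strict increasing path-valued branching process with marginal laws $\bP_x^{\phi_q}$ if and only if $\phi_p-\phi_q$ is a Bernstein function for all $p<q$. In that case, for every $\mu$ and $A$, the solution flow of the trivial rule is a Markov process with the transition semigroup given by \eqref{li}.
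\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{bern}. The rest follows from Theorems~\ref{ker} and~\ref{markov}.
\end{proof}

This contains Theorem~5.1 of Li (2014). For an admissible family, the jump coupling of the trivial rule is carried by the step functions $q\mapsto z1_{\{q\ge\theta\}}$, and \eqref{sde} is his equation system. His immigration term is independent of the branching noises, so it can be included in $\cF_0$ and used as $A$.

For a nontrivial rule two points should be noted. The Markov property gives the Chapman--Kolmogorov equation for almost every path, and we do not claim it for every path. Also, when the immigration has jumps, the Markov property is asserted only conditionally on the immigration, because those jumps do not grow.

Here are some further examples. The family $\phi_q(\lambda)=\lambda^2-q\lambda^\alpha$, with $0<\alpha<1$ and $q\ge0$, explodes for $q>0$ and is covered by Theorem~\ref{strict}. The family $\phi_q(\lambda)=\lambda-q\lambda/(1+q\lambda)$, $q>0$, has exponential jumps of mean $q$. For it,
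\[
\frac{\phi_p(\lambda)-\phi_q(\lambda)}{\lambda}=\frac{q-p}{(1+p\lambda)(1+q\lambda)},
\]
so it has an increasing path-valued branching process but no strict one. The family $\phi_q(\lambda)=(1-q)\lambda^2$, $0\le q<1$, decreases in $q$ but admits no increasing coupling.

\section{The associated superprocess}\label{s6}

In this section $H$ is any jump coupling, and $T$ is compact with $o=\min T$ and $a=\max T$. We assume that $\mu(q)$ and $\phi_q(\lambda)$ are right continuous in $q$. This is automatic for finite $T$, so the result applies to the finite-dimensional distributions of every solution flow.

By \eqref{diff}, as $q\downarrow p$ we have $\beta_{p,q}\to0$, and $z_q\to z_p$ $H$-a.e.\ along sequences. Likewise $X_t(q)\to X_t(p)$ a.s., by \eqref{lapA} and Proposition~\ref{order}. We regularize along a countable dense subset of $T$ that contains the points isolated from the right. Then $z$ and $X_t(\cdot)$ may be taken increasing and right continuous, and we regard them as distribution functions of measures on $T$. The second measure is denoted by $Y_t$. If $z_a=\infty$ or $X_t(a)=\infty$, we treat the measure as a cemetery state, at which every strictly positive function has integral $\infty$. Let $\beta(dy)$ be the measure on $T$ with $\beta(p,q]=\beta_{p,q}$ and $\beta\{o\}=0$.

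Let $B^{++}(T)$ be the set of Borel functions on $T$ bounded away from $0$ and $\infty$. For $f\in B^{++}(T)$ define
\begin{equation}\label{Psi}
\Psi(x,f)=\phi_x(f(x))-\int_x^af(y)\beta(dy)-\int_E\bigl[e^{-f(x)z_x}-e^{-\la z,f(x\vee\cdot)\ra}\bigr]H(dz).
\end{equation}

\begin{theorem}\label{super}
For $f\in B^{++}(T)$, the equation
\begin{equation}\label{V}
V_tf(x)=f(x)-\int_0^t\Psi(x,V_sf)\,ds
\end{equation}
has a unique solution that is bounded away from $0$ and $\infty$ on bounded time intervals. For $r\le t$,
\begin{equation}\label{Y}
\bP[e^{-\la Y_t,f\ra}|\cF_r]=\exp\Bigl\{-\la Y_r,V_{t-r}f\ra-\int_r^tV_{t-s}f(o)\,dA_s\Bigr\},
\end{equation}
where the right-hand side is zero if $A_t=\infty$. Thus $\{Y_t\}$ is a possibly explosive superprocess with nonlocal branching mechanism $\Psi$ and immigration $A$ at the point $o$.
\end{theorem}

\begin{proof}
On a set $\{\varepsilon\le f\le R\}$, the last integrand in \eqref{Psi} and its Lipschitz constant in $f$ are bounded by $Ch(z_a-z_x)1_{\{z_x<\infty\}}$. The convex functions $\phi_x$ lie between $\phi_a$ and $\phi_o$. By \eqref{fin}, $\Psi$ is therefore Lipschitz on this set in the supremum norm. This gives uniqueness.

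Define $\Psi^k$ and $Y^k$ from the truncated jumps $z\wedge k$ and the input $A\wedge k$. Let $\nu_x$ be the image of the measure $z\wedge k$ under $y\mapsto x\vee y$. Then
\[
\Psi^k(x,f)=c_xf(x)+\frac12\sigma^2f(x)^2-\int_x^af\,d\beta+H\bigl[e^{-\la\nu_x,f\ra}-1+\nu_x\{x\}f(x)\bigr],
\]
where $c_x$ and $H[\la\nu_x,1\ra^2+\nu_x(T\setminus\{x\})]$ are bounded in $x$. For a mechanism of this form, \eqref{V} has a unique locally bounded positive solution $V^k_tf$, and $V^k$ is the cumulant semigroup of a superprocess. The corresponding right-hand side of \eqref{Y} is the Laplace functional of a random measure. For these facts see Li (2011), Chapter~2, and Li (2014), Section~2.

Let $F=\{q_1<\dots<q_n=a\}$ and $q_0=-\infty$. Suppose that $f=f_i$ on each cell $T\cap(q_{i-1},q_i]$. By \eqref{diff}, on the $i$th cell $\Psi(\cdot,f)$ is the constant
\begin{equation}\label{PsiF}
\Psi_i(f)=\phi_{q_i}(f_i)-\sum_{j>i}f_j\beta_{q_{j-1},q_j}-H\bigl[e^{-f_iz_{q_i}}-e^{-S_i(z_F)}\bigr],
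\end{equation}
where $S_i(\xi)=f_i\xi_i+\sum_{j>i}f_j(\xi_j-\xi_{j-1})$, and $S_i(\xi)=\infty$ if $\xi_n=\infty$. This is the mechanism \eqref{Psi} for the index set $F$. The same holds for $\Psi^k$, so by uniqueness $V^k_tf$ is constant on the cells.

The noises at heights between $X^k_{s-}(q_{i-1})$ and $X^k_{s-}(q_i)$ act exactly on the coordinates $j\ge i$; here $X^k(q_0)=0$. They change $\la Y^k,f\ra$ with diffusion coefficient $\sigma f_i$ and by jumps $S_i(z_F\wedge k)$. By It\^o's formula and \eqref{diff}, the drift of $e^{-\la Y^k_s,f\ra}$, apart from the input, is $\la Y^k_s,\Psi^k(\cdot,f)\ra e^{-\la Y^k_s,f\ra}$. The same computation with the time-dependent function $V^k_{t-r}f$ shows that the truncated right-hand side of \eqref{Y} is a bounded martingale in $r$. This proves the truncated version of \eqref{Y} for step functions. Step functions determine the law of a random measure, so it holds for all $f$.

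Finally, $e^{-\la Y^k_t,f\ra}\to e^{-\la Y_t,f\ra}$ a.s. Indeed, $Y_t^k=Y_t$ for large $k$ if $X_t(a)<\infty$, and $\la Y^k_t,f\ra\to\infty$ otherwise. Taking $A=0$ and $\mu=1_{[x,a]}$, we see that $V^k_tf(x)$ has a limit $V_tf(x)$. We also have $v^k_t(\inf f)\le V^k_tf\le v^k_t(\sup f)$, where $v^k$ is the cumulant semigroup of $\phi^k_a$. Dominated convergence now gives \eqref{V} and \eqref{Y}.
\end{proof}

For an admissible family and the trivial rule, \eqref{Psi} is the mechanism found in Section~6 of Li (2014). There each jump places mass at a single site. In general, one jump can spread mass over the whole of $T\cap[x,a]$.

\section{The classification of branching flows}\label{s7}

Let $T$ and $\{\phi_q\}$ be arbitrary again. A \textit{branching flow} with these mechanisms is a family of laws $\bP_\mu$ on $\cD^T$, indexed by the increasing functions $\mu:T\to[0,\infty)$, with three properties:
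\begin{enumerate}
\item[(i)] under $\bP_\mu$, the path $X(q)$ has law $\bP^{\phi_q}_{\mu(q)}$, and $X(p)\le X(q)$ a.s.\ for $p<q$;
\item[(ii)] $\bP_{\mu+\mu'}=\bP_\mu*\bP_{\mu'}$;
\item[(iii)] for finite $F\subset T$, the process $t\mapsto(X_t(q))_{q\in F}$ is a homogeneous Markov process in the filtration of the whole family, and its transition function does not depend on $\mu$.
\end{enumerate}
By Proposition~\ref{nec}, a branching flow can exist only for an ordered family. Every solution flow with $A=0$ is a branching flow, by Theorem~\ref{super} applied to finite sets. We write $\bP_1$ for the law with $\mu\equiv1$.

\begin{theorem}\label{class}
Let the family be ordered.
\begin{enumerate}
\item[(a)] Every branching flow is the law of the solution flow, with $A=0$, of exactly one jump coupling $H$.
\item[(b)] The process $q\mapsto X(q)$ is Markovian under $\bP_1$ if and only if $H$ is Markovian. It then has the kernels $\bP_{p,q}$ under every $\bP_\mu$.
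\item[(c)] Under $\bP_1$, it is a strict increasing path-valued branching process if and only if $H$ is given by the trivial rule.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step} 1: \textit{construction of $H$.} Let a branching flow be given, and let $F=\{q_1<\dots<q_n\}$. Denote by $\nu^F_t$ the $\bP_1$-law of $(X_t(q_j)-1)_{j\le n}$ divided by $t$. It is a measure on the compact set $\Xi=\{-1\le\xi_1\le\dots\le\xi_n\le\infty\}$. By \eqref{vague}, its mass outside any neighborhood of the origin stays bounded as $t\downarrow0$. By Tychonoff's theorem there is a net $t\to0$ along which $\nu^F_t$ converges vaguely off the origin for all $F$ simultaneously. The limits are consistent and have marginals $m_q$. So they are the measures $H_F$ of a jump coupling $H$.

\textit{Step} 2: \textit{identification of the flow.} Let $Y_t$ be the measure on $F$ with distribution function $X_t(\cdot)$. For $f\in(0,\infty)^n$ define $V_tf(i)=-\log\bP_{\mu_i}[e^{-\la Y_t,f\ra}]$, where $\mu_i=1_{[q_i,\infty)}$. By (i), $V_tf$ lies between $v_t(\min f)$ and $v_t(\max f)$, where $v$ is the cumulant semigroup of $\phi_{q_n}$. It is c\`adl\`ag in $t$ because the paths are. By (ii) and (iii),
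\[
\bP_\mu[e^{-\la Y_t,f\ra}]=e^{-\la Y_0,V_tf\ra},\qquad V_{t+s}=V_tV_s.
\]
The coordinates $j\ge i$ have the same law under $\bP_{\mu_i}$ as under $\bP_1$, so
\[
t^{-1}\bigl(e^{f_i-V_tf(i)}-1\bigr)=\nu^F_t[e^{-S_i}-1].
\]
Define a continuous function $G$ on $\Xi$ by
\[
e^{-S_i(\xi)}-1=(e^{-f_i\xi_i}-1)-\sum_{j>i}f_j(e^{-\xi_{j-1}}-e^{-\xi_j})+G(\xi).
\]
It vanishes when $\xi_i=\xi_n$, and its gradient vanishes at the origin. Hence $|G(\xi)|\le C|\xi|(e^{-\xi_i}-e^{-\xi_n})$ near the origin, locally uniformly in $f$. By (i) we have $\nu^F_t[e^{-\lambda\xi_j}-1]\to\phi_{q_j}(\lambda)$, locally uniformly in $\lambda>0$. In particular $\nu^F_t[e^{-\xi_i}-e^{-\xi_n}]$ is bounded, and therefore $\nu^F_t[G]\to H_F[G]$ along the net. Combining these limits with \eqref{diff} at $\lambda=1$, we get
\[
t^{-1}[f_i-V_tf(i)]\to\Psi_i(f)
\]
along the net, locally uniformly in $f$, where $\Psi_i$ is given by \eqref{PsiF}.

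Fix $s>0$ and let $j=\lceil s/t\rceil$. The semigroup property yields
\[
V_{jt}f(i)-f_i=-t\sum_{l=0}^{j-1}\bigl[\Psi_i(V_{lt}f)+o(1)\bigr],
\]
with $o(1)$ uniform in $l$. In the limit, $V$ solves \eqref{V} for the index set $F$. This holds for all finite $F$. By (iii) and Theorem~\ref{super}, the given flow has the law of the solution flow of $H$.

\textit{Step} 3: \textit{recovery of $H$.} Consider the solution flow of any jump coupling $H$, with $\mu\equiv1$ and $A=0$. Fix $F$ as above, $p\in F$ and $\varepsilon>0$ with $\bar m_p(\varepsilon)>0$. Let $\tau$ be the first time at which $X(p)$ has a jump larger than $\varepsilon$, and put
\[
\Omega_t=\Bigl\{\tau\le t,\ \sup_{s<\tau}X_s(p)\le2\Bigr\},\qquad C_s=\Bigl\{\tau\ge s,\ \sup_{r<s}X_r(p)\le2\Bigr\}.
\]
On $\Omega_t$ the jump is caused by an atom $(\tau,z,y)$ of $N$ with $z_p>\varepsilon$ and $y\le X_{\tau-}(p)$. The compensation formula gives
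\[
\bP[g(z);\Omega_t]=H[g;z_p>\varepsilon]\int_0^t\bP[X_{s-}(p);C_s]\,ds.
\]
So $\bP(\Omega_t)\sim\bar m_p(\varepsilon)t$, and given $\Omega_t$ the mark $z$ has law $H(\cdot\,|\,z_p>\varepsilon)$.

For $r\in F$ let $J_r=\Delta X_\tau(r)$ if $X_{\tau-}(r)<\infty$, and $J_r=0$ otherwise. Then $J_F=z_F$ unless $y>X_{\tau-}(q_1)$ or $X_{\tau-}(q_n)=\infty$. Hence
\begin{equation}\label{J}
\bP\{\Omega_t,J_F\ne z_F\}\le\bar m_p(\varepsilon)\int_0^t\bP\bigl[X_{s-}(p)-X_{s-}(q_1)+2\cdot1_{\{X_{s-}(q_n)=\infty\}};C_s\bigr]ds=o(t),
\end{equation}
by bounded convergence and right continuity at time zero. The vector $J_F$ is a function of the paths. Taking $p=q_n$, we conclude that the law of the flow determines $H_F$. This proves (a).

\textit{Step} 4: \textit{proof of} (b). Sufficiency is Theorem~\ref{markov}. Suppose that $q\mapsto X(q)$ is Markovian under $\bP_1$. In Step~3 take $F=F'\cup\{q\}$ with $p=\max F'<q$. Both $\tau$ and $\Omega_t$ are determined by $X(p)$. For bounded Borel functions $G$ and $g$ we therefore have
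\[
\bP[G(J_{F'})g(J_q);\Omega_t]=\bP\bigl[G(J_{F'})\,\bP[g(J_q)|X(p)];\Omega_t\bigr].
\]
By \eqref{J}, replacing $J$ with $z$ changes each side by $o(t)$. Let $K_{p,q}(z_p,\cdot)$ be the conditional law of $z_q$ given $z_p$ under $H$ on $\{z_p>0\}$. The path $X(p)$ is a function of $W$ and of the projections $(s,z_p,y)$ of the atoms with $z_p>0$. By the marking theorem, $\bP[g(z_q)|X(p)]=K_{p,q}g(z_p)$ on $\Omega_t$. Dividing by $t$ and letting $t\downarrow0$, we obtain
\[
H[G(z_{F'})g(z_q);z_p>\varepsilon]=H[G(z_{F'})K_{p,q}g(z_p);z_p>\varepsilon].
\]
Since $\varepsilon$ is arbitrary, $H$ is Markovian.

\textit{Step} 5: \textit{proof of} (c). Sufficiency follows from Theorems~\ref{ker} and~\ref{markov}. If the process is strict, then \eqref{small} holds for the pair $(X(p),X(q))$. By Step~1 and part (a),
\[
H\bigl[g(z_p)(1-e^{-(z_q-z_p)})\bigr]=0
\]
for all positive $g\in C^2$ with compact support in $(0,\infty)$. So $z_q=z_p$ a.e.\ on $\{z_p>0\}$, which means that $H$ is given by the trivial rule.
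\end{proof}

\end{document}
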